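# Internal completeness without a strength on the free-algebra monad

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the internal completeness theorem of Fiore and Hur for monadic equational systems. Two elementary lemmas show that an equation holds internally in all models exactly when it holds under all ordinary assignments in all models. Birkhoff's classical argument then finishes the proof. We never form the free-algebra monad, so we need no strength for it. The proof uses one free algebra, and only the existence half of its universal property. Soundness of Equational Metalogic follows in a few lines.

## 1. The theorem

Let $\mathscr C$ be a symmetric monoidal closed category with unit $I$, left unitor $\lambda$, associator $\alpha:(V\otimes W)\otimes A\to V\otimes(W\otimes A)$, and evaluation maps $\varepsilon:[A,X]\otimes A\to X$.

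Let $(T,\eta,\mu)$ be a strong monad on $\mathscr C$. Its strength $\mathrm{st}:V\otimes TA\to T(V\otimes A)$ is natural in $V$ and $A$ and satisfies

$$
\begin{aligned}
&\text{(S1)}& T\lambda\circ\mathrm{st}&=\lambda,\\
&\text{(S2)}& T\alpha\circ\mathrm{st}&=\mathrm{st}\circ(V\otimes\mathrm{st})\circ\alpha,\\
&\text{(S3)}& \mathrm{st}\circ(V\otimes\eta)&=\eta,\\
&\text{(S4)}& \mathrm{st}\circ(V\otimes\mu)&=\mu\circ T\mathrm{st}\circ\mathrm{st}.
\end{aligned}
$$

Given a structure map $s:TX\to X$ and a map $g:A\to X$, write
$$g^*=s\circ Tg:TA\to X.$$
Then $(g\circ a)^*=g^*\circ Ta$ for every map $a$ into $A$. An *algebra* means an Eilenberg–Moore algebra $(X,s)$. The two algebra laws, with naturality of $\eta$ and $\mu$, give
$$g^*\circ\eta=g,\qquad g^*\circ\mu=(g^*)^*. \tag{EM}$$

The following notions are those of [4]. A *term* is a map $t:C\to TA$. An *equation* $e=(u\equiv v)$ is a parallel pair of terms. For an object $V$, put
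$$\langle V\rangle t=\mathrm{st}\circ(V\otimes t):V\otimes C\to T(V\otimes A),\qquad \langle V\rangle e=(\langle V\rangle u\equiv\langle V\rangle v).$$
The *interpretation* of $t$ in an algebra $X$ is
$$[\![t]\!]=\varepsilon^*\circ\langle[A,X]\rangle t:[A,X]\otimes C\to X.$$
We write $X\models e$ if $[\![u]\!]=[\![v]\!]$. A *monadic equational system* consists of $\mathscr C$, $T$ and a set $E$ of equations. A *model* is an algebra $X$ with $X\models d$ for all $d\in E$.

We also use satisfaction under ordinary assignments:
$$X\models_0 e\quad\text{means}\quad g^*\circ u=g^*\circ v\ \text{ for every map } g:A\to X.$$
The word "model" always refers to $\models$.

Finally, a model $(F,\tau)$ with a map $i:A\to F$ is *weakly free on $A$* if every map from $A$ to a model has the form $h\circ i$ for some homomorphism $h$. It is *free* if $h$ is always unique.

**Theorem.** *For any monadic equational system and any equation $e=(u\equiv v:C\to TA)$, the following are equivalent.*

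- **(0)** *$X\models_0 e$ for every model $X$.*
- **(1)** *$X\models e$ for every model $X$.*

*If $(F,\tau,i)$ is a weakly free model on $A$, and $q=i^*:TA\to F$, they are also equivalent to each of the following.*

- **(2)** *$F\models e$.*
- **(3)** *$q\circ u=q\circ v$.*

The internal completeness theorem [4, Theorem 3.1] is the equivalence of (1), (2) and (3), under the assumption that every object has a free model and $F$ is the free model on $A$. The quotient map in [4] is characterised by $q\circ\eta=i$ and $q\circ\mu=\tau\circ Tq$. It agrees with ours, since these conditions give
$$q=q\circ\mu\circ T\eta=\tau\circ T(q\circ\eta)=i^*.$$

## 2. Previous proofs and what is new

The prototype is Birkhoff's theorem for algebras in sets [1]. Fiore and Hur announced the internal version in [3] and proved it in [4, Appendix B]. The substantial implication is (3)⇒(1), and their proof of it has four stages.

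1. Models are closed under the powers $[V,-]$ (Lemma B.1).
2. The free-model monad $T_{\mathbb S}$ carries a strength (Lemma B.2).
3. The quotient $T\to T_{\mathbb S}$ respects the strengths (Lemma B.3).
4. Each interpretation $[\![t]\!]$ factors through the new strength.

Fiore [2] extended the theorem to biclosed monoidal actions. His development uses clone and double-dualization monads, and again lifts strengths to free-algebra monads.

Lucyshyn-Wright and Parker [6] give the analogous three-way equivalence for a given morphism of enriched monads. To apply it here one must first know that $T_{\mathbb S}$ and the quotient are enriched, which is the content of stages 1–3. The general theory of enriched adjunctions [5] offers another route to that enrichment, but it too requires closure under powers.

**What is new.** Our proof goes through the equivalence (0)⇔(1), which does not mention free algebras. This removes stages 2–4. The two lemmas that yield closure under powers also yield (0)⇒(1), with no further calculation. As a by-product, the hypothesis that all free models exist is weakened to the existence of one weakly free model.

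**What is borrowed.** The algebra structure on a power is standard. Closure of models under powers is Lemma B.1 of [4], and we reprove it. The first assertion of Lemma 1 below has a counterpart for enriched terms in Rosický and Tendas [7, Remark 5.2]. The implication (3)⇒(0) is Birkhoff's argument. None of these results is assumed in what follows.

## 3. The proof

**Lemma 1.** *For an algebra $X$, we have $X\models e$ if and only if $X\models_0\langle V\rangle e$ for all $V$. In that case also $X\models_0 e$, and $X\models_0\langle V\rangle\langle W\rangle e$ for all $V,W$.*

*Proof.* For "if", take $V=[A,X]$ and the assignment $\varepsilon$.

For "only if", let $t:C\to TA$ be either side of $e$. Every $g:V\otimes A\to X$ equals $\varepsilon\circ(k\otimes A)$ for some $k:V\to[A,X]$. By naturality of the strength,
$$g^*\circ\langle V\rangle t=\varepsilon^*\circ T(k\otimes A)\circ\mathrm{st}\circ(V\otimes t)=[\![t]\!]\circ(k\otimes C).$$
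The right-hand side is the same for both sides of $e$.

For the last assertion, let $g:A\to X$ and $f:V\otimes(W\otimes A)\to X$. By (S1), (S2) and naturality of $\lambda$ and $\alpha$,
$$
\begin{aligned}
(g\circ\lambda)^*\circ\langle I\rangle t&=g^*\circ t\circ\lambda,\\
(f\circ\alpha)^*\circ\langle V\otimes W\rangle t&=f^*\circ\langle V\rangle\langle W\rangle t\circ\alpha.
\end{aligned}
$$
We have just shown that each left-hand side is the same for both sides of $e$. Cancel the isomorphisms $\lambda$ and $\alpha$ on the right. ∎

Write $(-)^V$ for the right adjoint of $V\otimes-$. By symmetry it is $[V,-]$.

**Lemma 2.** *For every algebra $X$ and object $V$, there is an algebra structure on $X^V$ such that, for every equation $e$,*
$$X^V\models_0 e\iff X\models_0\langle V\rangle e.$$

*Proof.* Let $\mathrm{ev}:V\otimes X^V\to X$ be the counit. Transposition $g\mapsto g^\flat=\mathrm{ev}\circ(V\otimes g)$ is a bijection from maps $A\to X^V$ to maps $V\otimes A\to X$. It satisfies $(g\circ a)^\flat=g^\flat\circ(V\otimes a)$.

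Define the structure map $y:T(X^V)\to X^V$ by $y^\flat=\mathrm{ev}^*\circ\mathrm{st}$. For any $g:A\to X^V$, naturality of the strength gives
$$(g^*)^\flat=\mathrm{ev}^*\circ\mathrm{st}\circ(V\otimes Tg)=(g^\flat)^*\circ\mathrm{st}. \tag{P}$$
Hence $(g^*\circ t)^\flat=(g^\flat)^*\circ\langle V\rangle t$ for every term $t:C\to TA$. Since transposition is a bijection, this proves the displayed equivalence.

It remains to check the algebra laws. By (S3), (S4), (EM) for $X$, and (P) with $g=y$,
$$
\begin{aligned}
(y\circ\eta)^\flat&=\mathrm{ev}^*\circ\eta=\mathrm{ev}=\mathrm{id}^\flat,\\
(y\circ\mu)^\flat&=\mathrm{ev}^*\circ\mu\circ T\mathrm{st}\circ\mathrm{st}
=(\mathrm{ev}^*\circ\mathrm{st})^*\circ\mathrm{st}
=(y^\flat)^*\circ\mathrm{st}
=(y\circ Ty)^\flat.
\end{aligned}
$$
So $y\circ\eta=\mathrm{id}$ and $y\circ\mu=y\circ Ty$. ∎

**Proof of the Theorem.**

(0)⇒(1). Let $X$ be a model and $V$ an object. For every axiom $d\in E$ and every $W$, Lemma 1 gives $X\models_0\langle V\rangle\langle W\rangle d$, so Lemma 2 gives $X^V\models_0\langle W\rangle d$. By Lemma 1, $X^V$ is a model.

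Now (0) gives $X^V\models_0 e$, so $X\models_0\langle V\rangle e$ by Lemma 2. Since $V$ was arbitrary, $X\models e$ by Lemma 1.

(1)⇒(0). This is part of Lemma 1.

For the remaining implications, let $(F,\tau,i)$ be weakly free on $A$.

(1)⇒(2). The algebra $F$ is a model.

(2)⇒(3). By Lemma 1, $F\models_0 e$. Take the assignment $i$.

(3)⇒(0). Let $(X,s)$ be a model and $g:A\to X$ a map. Write $g=h\circ i$ with $h$ a homomorphism. Then
$$g^*=s\circ Th\circ Ti=h\circ\tau\circ Ti=h\circ q,$$
so $g^*\circ u=g^*\circ v$. ∎

## 4. Consequences and comparison

### Soundness

Call an equation *valid* if it satisfies the equivalent conditions (0) and (1). The other general theorem of [4] now follows without any further calculation with the strength.

**Corollary** ([4, Theorem 2.2]). *In any monadic equational system, every equation derivable in Equational Metalogic is valid.*

*Proof.* The axioms are valid, and the rules of reflexivity, symmetry and transitivity preserve validity. There are three other rules.

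*Extension* infers $\langle V\rangle e$ from $e$. By Lemma 1, condition (1) for $e$ gives condition (0) for $\langle V\rangle e$.

*Substitution* infers $\mu\circ Tu_2\circ u_1\equiv\mu\circ Tv_2\circ v_1$ from $u_1\equiv v_1:C\to TB$ and $u_2\equiv v_2:B\to TA$. For any map $g$ from $A$ to a model, (EM) and the premises give
$$g^*\circ\mu\circ Tu_2\circ u_1=(g^*\circ u_2)^*\circ u_1=(g^*\circ v_2)^*\circ v_1=g^*\circ\mu\circ Tv_2\circ v_1.$$

*Local character* infers $u\equiv v$ from the equations $u\circ c_j\equiv v\circ c_j$, where the family $(c_j)$ is jointly epic. For $g$ as above, $g^*\circ u\circ c_j=g^*\circ v\circ c_j$ for all $j$. Hence $g^*\circ u=g^*\circ v$. ∎

### Biclosed actions

Symmetry was used only to give $V\otimes-$ a right adjoint. The same proof therefore covers the more general setting of [2]. There a monoidal category $\mathscr V$ acts on $\mathscr C$, and the functors $-\otimes A:\mathscr V\to\mathscr C$ and $V\otimes-:\mathscr C\to\mathscr C$ have right adjoints $[A,-]$ and $(-)^V$. Read $I$, $V$, $W$, $V\otimes W$ and $[A,X]$ as objects of $\mathscr V$. Every formula above is unchanged.

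### The passage to another model is necessary

The relations $\models$ and $\models_0$ can differ on a single algebra. Take the cartesian closed category of $\mathbb Z/2$-sets and the identity monad. Let $e$ consist of the two coprojections $1\to1+1$, and let $X$ be the free orbit.

There is no equivariant map $1+1\to X$, so $X\models_0 e$. But the two interpretations are the projections $X\times X\to X$, so $X\not\models e$. Thus (0)⇒(1) cannot be proved one algebra at a time. In the power $X^{X\times X}$ the two projections are distinct fixed points, and they form an ordinary assignment refuting $e$.

### What has been removed

| Ingredient | Fiore–Hur [4, Appendix B] | This proof |
|---|---|---|
| Algebra structure on a power | used | used |
| Powers satisfy the axioms | formula for interpretations on $[A,[V,X]]$ | immediate from Lemmas 1 and 2 |
| Free-model monad $T_{\mathbb S}$ | used | not used |
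| Strength on $T_{\mathbb S}$, with naturality and four axioms | constructed and verified | not used |
| Naturality of $q$ and compatibility with strengths | used | not used |
| Free models in the final step | on $A$, $[A,X]\otimes A$ and $X$ | on $A$ only |
| Uniqueness of homomorphic extensions | used for five identities | not used |

Section 3 uses each of the four strength axioms of $T$ once. Beyond these it needs only naturality, the algebra laws and the two tensor–hom adjunctions.
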